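# Low-energy tails, valley gaps, and field response of pinned elastic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(D+1)$-dimensional elastic manifolds, $D=1,2,3$, at zero temperature in Gaussian random bond disorder, between walls a distance $L_z\ge L$ apart. Seppälä and Alava argued that the lowest gap scales as $L^\theta[\ln(L_zL^{-\zeta})]^{-1/2}$. We prove, with no scaling assumption, that the valley energies converge to a Poisson process. The gap is then exponentially distributed, and the susceptibility satisfies $\chi\langle\Delta E_1\rangle\simeq L^DL_z/12$. Assuming only that the structure factor scales with a roughness exponent $\zeta$, we prove that the low-energy tail of a valley has exponent $D/(D-\theta)$, where $\theta=2\zeta+D-2$, and that $\langle\Delta E_1\rangle\asymp L^\theta[\ln(L_zL^{-\zeta})]^{-\theta/D}$. The exponent $\theta/D$ is strictly smaller than $1/2$. The law of the first jump field is also obtained.

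## 1 Introduction

A domain wall in a random magnet has many nearly degenerate positions. A weak field makes it jump between them, so its response is set by the gaps between the deepest valleys of the energy landscape. These valleys lie in the far tail of the single-valley energy distribution, about which little is known rigorously for surfaces.

We use the standard elastic Hamiltonian, discretized in the internal coordinates. On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^D$, $D\le3$, a configuration $z\in\mathbb R^\Lambda$ has energy

$$H(z)=\tfrac12(z,Az)+\sum_xV_x(z_x),\tag{1}$$

where $-A$ is the lattice Laplacian. The $V_x$ are independent centered stationary Gaussian processes. Their covariance $\kappa$ is smooth and nonnegative, with $\kappa(0)>0$ and $\kappa(u)=0$ for $|u|\ge1$. Brackets denote disorder averages, and $\bar z$ is the mean height.

We say that $z$ *avoids* $z'$ on $B\subset\Lambda$ if $|z_x-z'_x|>1$ for all $x\in B$. In the box $[0,L_z]^\Lambda$, let $z^0$ be the ground state and $E_0$ its energy. The gap is the cost of the best non-overlapping configuration:

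$$\Delta E_1=\inf\{H(z):z\in[0,L_z]^\Lambda\text{ avoids }z^0\text{ on }\Lambda\}-E_0.$$

A field adds $h\sum_xz_x$ to the energy. The magnetization is $m=\bar z/L_z$.

A single valley is obtained by fixing the center of mass. Put $X=\{z:\bar z=0\}$ and $\mathcal E=\min_XH$, with minimizer $\varphi$. Let $e_1,e_2,\dots$ be the real orthonormal Fourier basis of $X$, ordered by the eigenvalues $\lambda_j\asymp|k_j|^2\asymp j^{2/D}L^{-2}$ of $A$. Write $\hat\varphi_j=(e_j,\varphi)$. The structure factor is $S_j=\langle\hat\varphi_j^2\rangle$. The roughness exponent is defined by the hypothesis

$$S_j\asymp|k_j|^{-D-2\zeta}\ \text{ uniformly in }j,L,\qquad0<\zeta<1,\quad\theta:=2\zeta+D-2>0.\tag{R}$$

Here $\asymp$ denotes two-sided bounds with positive constants. Constants $c,C$ depend only on $D$, $\kappa$ and, where (R) is used, its parameters. We do not prove (R), and we say explicitly which statements need it.

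Seppälä and Alava [1,2] modeled the box by $N_z\sim L_zL^{-\zeta}$ independent valleys whose energies have a tail $\exp(-|E|^\eta)$. This gives a gap $L^\theta(\ln N_z)^{-(\eta-1)/\eta}$. They took $\eta=2$, which leads to a factor $(\ln N_z)^{-1/2}$ in the gap and $(\ln N_z)^{1/2}$ in the susceptibility.

Here we derive the independent-valley picture from Eq. (1) and determine $\eta$. The main result is that, under (R),

$$\langle\Delta E_1\rangle\asymp L^\theta(\ln N_z)^{-\theta/D},\qquad\chi\asymp L^{D-\theta}L_z(\ln N_z)^{\theta/D},\qquad\frac\theta D<\frac12,\tag{2}$$

for $L\le L_z\le\exp(L^D/24)$. This range includes the isotropic box, and in it $\ln N_z\asymp\ln L_z$.

Section 2 reviews earlier work and proves two lemmas. Section 3 treats the tail of one valley and Section 4 the statistics of many. Equation (2) is proved in Section 5, and the first jump is studied in Section 6. Sections 7 and 8 contain the discussion and conclusions.

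## 2 Energy statistics and convexity

### 2.1 Earlier work

Poisson statistics with exponential intensity are familiar from toy models with independent energies [3]. For manifolds, the energy distribution was studied numerically in Ref. [4].

Zhang's scaling argument [5] predicts $\eta=1/(1-\theta)$ for directed polymers. Fyodorov, Lacroix-A-Chez-Toine and Le Doussal [6] conjectured the tail exponent $D/(D-\theta)$ from a replica calculation with a large number of displacement components.

Rigorous results on extremes are available in the integrable $(1+1)$-dimensional setting. The growth of the maximum of the Airy$_1$ process was found in Refs. [7]. Chen and Pu [8] proved a Gumbel limit on the scale $(\ln N)^{-1/3}$, and noted that it also follows from estimates of Ferrari and Liu. These arguments rely on exact formulas that are not available for surfaces.

For the model (1) with pinned boundaries, Dembin, Elboim, Hadas and Peled [9] proved $(4-D)/5\le\zeta\le(4-D)/4$ and versions of the Huse–Henley relation $\theta=2\zeta+D-2$ [10]. Our use of shears follows theirs. To our knowledge, the tail exponent, the Poisson limit and the gap scaling have not previously been proved for $D\ge2$.

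### 2.2 Tools

Let $\Phi$ be the standard normal distribution function. Besides Gaussian concentration and tensorization of entropy [11], we use the following results.

* **Prékopa–Borell** [12]. Integrating out variables of a log-concave function, against Lebesgue or Gaussian measure, preserves log-concavity. Weak limits of log-concave laws are log-concave. A centered real log-concave variable satisfies $\|Y\|_p\le Cp\|Y\|_2$.
* **Ehrhard** [13]. If $E$ is a concave function of a Gaussian field, then $\Phi^{-1}(P(E\le t))$ is convex in $t$. See Ref. [14] for related uses with polymers.
* **Slicing** [15]. A log-concave probability density on $\mathbb R^j$ with covariance $\Sigma$ is at most $C_*^j(\det\Sigma)^{-1/2}$, with $C_*$ universal.
* **Slepian** [16]. If two jointly Gaussian vectors have nonnegative cross-covariances, then events of the form "all coordinates exceed given thresholds" for the two vectors are positively correlated.

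The potentials grow sublinearly, so minimizers exist. In $X$ and in boxes they are almost surely unique [17].

For $g\in X$, let $H^g$ be the Hamiltonian with potentials $V_x(\cdot+g_x)$, and let $\mathcal E^g,\varphi^g$ be its minimum and minimizer on $X$. Then $H^g$ has the same law as $H$, and

$$H(z+g)=H^g(z)+(g,Az)+\tfrac12(g,Ag).\tag{3}$$

This is the statistical tilt symmetry.

### 2.3 Two lemmas

Put $F(t)=P(\mathcal E\le t)$. Let $F_*$ be the distribution function of $\min_{\mathbb R^\Lambda}H$ when the disorder has a large period $M$ in height, with covariance $\sum_i\kappa(u+iM)$. Define the local excitation energy

$$\Delta_B=\inf\{H(z):z\in X\text{ avoids }\varphi\text{ on }B\}-\mathcal E.$$

For a bounded, positive, nonincreasing, log-concave function $G$, let $P_G=G(\mathcal E)P/\langle G(\mathcal E)\rangle$, with averages $\langle\cdot\rangle_G$. The case $G=1$ is included.

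**Lemma 1.** *(a) $F$ and $F_*$ are log-concave, and $\Phi^{-1}\circ F$ and $\Phi^{-1}\circ F_*$ are convex. Where they are below one, $F$ and $F_*$ have positive derivatives.*

*(b) Under $P_G$, the law of $\varphi$ is log-concave and even, and its covariance is diagonal in the basis $e_j$. The function $r\mapsto P_G(\Delta_B\ge r)$ is log-concave.*

*Proof.* Sample $z\in X$ from the Gibbs measure at inverse temperature $\beta$, and set $\tilde V_x=V_x(z_x+\cdot)$. By stationarity, $(z,\tilde V)$ has the law

$$dz\,P(d\tilde V)\Big[\int e^{-\beta\,\Xi(\psi)}d\psi\Big]^{-1},$$

where

$$\Xi(\psi)=(\psi,Az)+\tfrac12(\psi,A\psi)+\sum_x[\tilde V_x(\psi_x)-\tilde V_x(0)].$$

Each $\Xi(\psi)$ is affine in $(z,\tilde V)$. By Hölder's inequality the density is therefore jointly log-concave.

The energy $H=\frac12(z,Az)+\sum_x\tilde V_x(0)$ is convex in $(z,\tilde V)$. Hence $G(H)$ is log-concave, and $1\{H\le t\}$ is jointly log-concave in $(t,z,\tilde V)$. The quantity $\inf\{\Xi(\psi):\psi\in X,\ |\psi_x|>1\text{ on }B\}$ is concave in $(z,\tilde V)$. The Prékopa–Borell theorem now gives all the log-concavity statements at finite $\beta$.

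They survive as $\beta\to\infty$. Indeed $z\to\varphi$, and for fixed $V$ both the energy and the last infimum are continuous in $z$, by coercivity. For $F_*$, repeat the argument on $X\times(\mathbb R/M\mathbb Z)$. The density does not depend on the second coordinate, and only convergence of the energy is needed.

A minimum of affine functions of $V$ is concave, so Ehrhard's inequality applies. Concavity of $\ln F$ and convexity of $\Phi^{-1}\circ F$ order the one-sided derivatives in opposite ways, so these agree. A zero derivative would force $F=1$ by log-concavity. The same holds for $F_*$.

Evenness follows from the symmetry $V_x(u)\to V_x(-u)$. Diagonality follows from translation invariance. ∎

The second lemma is a Gaussian form of the van den Berg–Kesten inequality [18].

**Lemma 2.** *Let $E$ be the minimum of $H$ over $X$ or over a box. Let $E^B$ be the infimum over configurations in the same set that avoid the minimizer on $B$. Conditionally on $(V_x)_{x\notin B}$,*

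$$P(E\le a,\ E^B>b)\ge P(E\le a)\,P(E>b)\qquad\text{for all }a,b.\tag{4}$$

*Proof.* First take a finite set of configurations. Fix one of them, $z$, and condition on $H(z)=e\le a$.

If $z'$ avoids $z$ on $B$, then $H(z')$ is uncorrelated with $H(z)$. The conditioning therefore changes neither the joint law of these $H(z')$ nor their covariances with the other energies, which are nonnegative.

By Slepian's inequality, the events "all energies are at least $e$" and "all such $H(z')$ exceed $b$" are positively correlated. The second has probability at least $P(E>b)$. Integrating over $e$ and summing over $z$ gives (4).

Now take increasing finite sets with dense union. Their minima decrease to $E$, and their minimizers converge. Avoidance is an open condition, so $\limsup_iE_i^B\le E^B$. Hence $P(E\le a',E^B\ge b')\ge P(E<a')P(E>b')$. Let $a'\downarrow a$ and $b'\downarrow b$. ∎

## 3 Deep valleys: length scale of the optimal fluctuation

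The following picture guides the proof. A valley of probability $e^{-n}$ consists of about $n$ cells of side $\ell=Ln^{-1/D}$, each somewhat better than typical. A further factor $e$ in rarity buys the energy of one cell, $\ell^\theta$. We first prove a version of this that assumes no scaling.

Fix $\alpha\in(0,1]$. Let $w(\ell)\ge1$ be the smallest number such that

$$\langle(\varphi_x-\varphi_{x'})^2\rangle\le w(\ell)^2\big(|x-x'|/\ell\big)^{2\alpha}\qquad\text{for }|x-x'|\le4\ell,$$

with distances in the maximum norm.

**Theorem 1.** *Let $F(t)=e^{-n}$ with $64\le n\le L^D/2$, and put $\ell=\lfloor Ln^{-1/D}\rfloor$. Then*

$$c\min_{j\le\lceil n\rceil}\lambda_jS_j\ \le\ \frac{F(t)}{F'(t)}\ \le\ C_\alpha\,\ell^{D-2}w(\ell)^2.\tag{5}$$

### 3.1 Equipartition in a deep valley

Put $s=F'(t)/F(t)$ and $G(e)=\exp[-2s(e-t)_+]$. Log-concavity gives $F(t+r)\le e^{-n+sr}$ for all real $r$. Thus, for $\sigma>s$,

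$$\big\langle e^{-\sigma(\mathcal E+a-t)_+}\big\rangle=\sigma\int_0^\infty e^{-\sigma r}F(t-a+r)\,dr\le\frac{\sigma}{\sigma-s}e^{-n-sa}.\tag{6}$$

Writing $G$ for $G(\mathcal E)$, we obtain

$$e^{-n}\le\langle G\rangle\le2e^{-n},\qquad\langle G^{3/4}\rangle\le3e^{-n},\qquad P_G\le e^nP.\tag{7}$$

Take $g=ye_j$ with $y>0$, and use $\varphi-g$ as a trial configuration for $H^g$. On the event $\hat\varphi_j\ge y$, Eq. (3) gives $\mathcal E\ge\mathcal E^g+\lambda_jy^2/2$. By (6) and evenness, $P_G(|\hat\varphi_j|\ge y)\le4e^{-s\lambda_jy^2/2}$. Therefore

$$S_j^G:=\langle\hat\varphi_j^2\rangle_G\le\frac8{s\lambda_j}.\tag{8}$$

In a deep valley, every mode is at most of the order of its thermal size at temperature $1/s$.

### 3.2 The lower bound

Let $j=\lceil n\rceil$. We may assume $S_1,\dots,S_j>0$. By (8), the ellipsoid $\sum_{i\le j}s\lambda_i\hat\varphi_i^2\le16j$ has $P_G$-probability at least $1/2$. Its volume is at most $\prod_{i\le j}C(s\lambda_i)^{-1/2}$.

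By slicing, the density of these modes under $P$ is at most $\prod_{i\le j}C_*S_i^{-1/2}$. Using (7),

$$\tfrac12\le e^n\prod_{i\le j}C(s\lambda_iS_i)^{-1/2}.$$

Taking the $j$th root gives $s\min_{i\le j}\lambda_iS_i\le C$.

### 3.3 The upper bound

We show that a deep valley is not much rougher than a typical one. It therefore has cheap local excitations, and these limit how rare it can be.

**Step 1: few modes are enhanced.** Let $\omega$ be a large constant, to be fixed at the end. Suppose that exactly $j$ modes satisfy $S_i^G>\omega S_i$. We claim that

$$j\le4n/\ln\omega.\tag{9}$$

Assume $j\ge1$, and normalize these modes to unit variance under $P$. Call their joint densities $f$ under $P$ and $f_G$ under $P_G$. Then $f_G\le e^nf$ by (7), and $f_G\le(C_*\omega^{-1/2})^j$ by slicing.

The density $f$ is maximal at the origin. It puts mass at least $1/2$ on the ball of radius $\sqrt{2j}$, so $f(0)\ge c^j$. Log-concavity gives $\sqrt{f(0)f(v)}\le f(v/2)$, and hence $\int\sqrt f\le2^jf(0)^{-1/2}\le C^j$. Consequently

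$$1=\int f_G\le e^{n/2}(C_*\omega^{-1/2})^{j/2}\int\sqrt f\le e^{n/2}(C\omega^{-1/4})^j.$$

This proves (9) for large $\omega$.

**Step 2: roughness on the scale $\ell$.** We have $|e_i(x)-e_i(x')|^2\le CL^{-D}\lambda_i|x-x'|^2$. Use (8) for the enhanced modes and $S_i^G\le\omega S_i$ for the others. For $|x-x'|\le4\ell$ this gives

$$\langle(\varphi_x-\varphi_{x'})^2\rangle_G\le CW_0^2\Big(\frac{|x-x'|}\ell\Big)^{2\alpha},\qquad W_0^2=\omega\,w(\ell)^2+\frac{j\ell^2}{sL^D}.$$

The increments are log-concave, so their $L^p$ norms obey the corresponding bound for any fixed $p>D/\alpha$.

Let $Q=[-\ell,3\ell)^D$, which fits in $\Lambda$ because $n\ge4^D$. Write $\operatorname{osc}$ for maximum minus minimum. Dyadic chaining gives

$$\langle\operatorname{osc}_Q\varphi\rangle_G\le C_\alpha W_0\sum_{i\ge0}2^{iD/p-i\alpha}.$$

Hence there is $W=C_\alpha W_0\ge1$ such that the event $\mathcal A=\{\operatorname{osc}_Q\varphi\le W\}$ has $P_G(\mathcal A)\ge0.9$.

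**Step 3: local excitations.** Let $B=[0,\ell)^D$, and let $B'\subset Q$ be its translate by $2\ell$ along the first axis. Fix a smooth function $\phi$ that equals one on $[0,1]^D$ and vanishes outside $(-1,2)^D$. Let $g_x=5W\phi(x/\ell)$ minus its spatial mean.

Then $Ag$ is supported in $Q$, has zero sum, and is bounded by $CW\ell^{-2}$. So, whenever $\operatorname{osc}_Qz\le W$,

$$|(g,Az)|+\tfrac12(g,Ag)\le\varepsilon:=CW^2\ell^{D-2}.$$

Put $\mathcal A^g=\{\operatorname{osc}_Q\varphi^g\le W\}$ and $\psi=\varphi^g+g$. By (3),

$$\mathcal E\le H(\psi)\le\mathcal E^g+\varepsilon\ \text{ on }\mathcal A^g,\qquad\mathcal E^g\le\mathcal E+\varepsilon\ \text{ on }\mathcal A.\tag{10}$$

Suppose that $s\varepsilon\le1/10$. On $\mathcal A^g$ we then have $G(\mathcal E)\ge e^{-1/5}G(\mathcal E^g)$. Since $(\mathcal E^g,\varphi^g)$ has the law of $(\mathcal E,\varphi)$, it follows that $P_G(\mathcal A^g)\ge0.9e^{-1/5}$. Thus $P_G(\mathcal A\cap\mathcal A^g)\ge0.6$.

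On this intersection, $H(\psi)\le\mathcal E+2\varepsilon$. Moreover, $\psi$ avoids $\varphi$ on $B$ or on $B'$. Otherwise there would be a site in each block with $|\psi-\varphi|\le1$, and subtracting would give $5W\le2+2W$, which is false.

By translation invariance, $P_G(\Delta_B\le2\varepsilon)\ge0.3$. The function $P_G(\Delta_B\ge r)$ is log-concave and equals one at $r=0$. It is therefore at most $0.7^{r/(3\varepsilon)}$ for $r\ge3\varepsilon$, and

$$\langle\Delta_B^2\rangle_G\le C\varepsilon^2.\tag{11}$$

**Step 4: entropy.** Put $\operatorname{Ent}G=\langle G\ln G\rangle-\langle G\rangle\ln\langle G\rangle$. Jensen's inequality and (7) give $\langle-\ln G\rangle_G\le4\ln\langle G^{-1/4}\rangle_G\le4\ln3$. Hence

$$\operatorname{Ent}G/\langle G\rangle\ge n-\ln2-4\ln3\ge n/2.\tag{12}$$

Partition $\Lambda$ into at most $4^Dn$ blocks $B_i$, each contained in a translate of $B$. Let $\mathcal E_i$ be the minimum energy after the disorder over $B_i$ is resampled.

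For independent copies $Y,Y'$ of a positive variable,

$$\operatorname{Ent}Y\le\operatorname{Cov}(Y,\ln Y)\le\langle Y(\ln Y-\ln Y')_+^2\rangle.$$

Tensorization therefore gives

$$\operatorname{Ent}G\le4s^2\sum_i\langle G(\mathcal E)(\mathcal E_i-\mathcal E)_+^2\rangle.$$

Lemma 2 states that $P(\mathcal E\le a,\mathcal E_i>b)\le P(\mathcal E\le a,\mathcal E+\Delta_{B_i}>b)$. Now

$$G(e)(e'-e)_+^2=\int1\{e'>b\}\,2G(e)(b-e)_+\,db,$$

and $G(e)(b-e)_+$ is nonincreasing in $e$. The left side is thus a positive mixture of the functions $1\{e\le a,\ e'>b\}$. It follows that

$$\operatorname{Ent}G/\langle G\rangle\le4s^2\sum_i\langle\Delta_{B_i}^2\rangle_G\le Cn(s\varepsilon)^2,\tag{13}$$

where the last step uses (11) and the monotonicity of $\Delta_B$ in $B$.

Either $s\varepsilon>1/10$, or (12) and (13) apply. In both cases $s\varepsilon\ge c$, with $c$ independent of $\omega$. Inserting the value of $\varepsilon$, and using (9) and $\ell^D\le L^D/n$,

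$$c\le C_\alpha\big[\omega\,s\,\ell^{D-2}w(\ell)^2+4/\ln\omega\big].$$

Choose $\omega$ so that the last term contributes at most $c/2$. This completes the proof of Theorem 1. ∎

### 3.4 The tail exponent

Define $t(n)$ by $F(t(n))=e^{-n}$.

**Corollary 1.** *Assume (R). For large $L$,*

$$-t'(n)\asymp L^\theta n^{-\theta/D}\qquad(64\le n\le L^D/2).\tag{14}$$

*Moreover, $\operatorname{Var}\mathcal E\asymp L^{2\theta}$ and $\theta<D/2$. For $CL^\theta\le u\le cL^D$,*

$$-\ln P(\mathcal E\le\langle\mathcal E\rangle-u)\asymp(u/L^\theta)^{\eta},\qquad\eta=\frac D{D-\theta}.\tag{15}$$

*Proof.* Under (R), $\lambda_jS_j\asymp L^\theta j^{-\theta/D}$. Summing over modes gives $\langle(\varphi_x-\varphi_{x'})^2\rangle\le C|x-x'|^{2\zeta}$. With $\alpha=\zeta$, both sides of (5) are therefore of order $\ell^\theta$. Since $-t'(n)=F/F'$, this is (14).

Take the tangents to $\ln F$ and to $\Phi^{-1}\circ F$ at $t(64)$. They bound the left and right tails of $\mathcal E-t(64)$ on the scale $L^\theta$, so $\langle(\mathcal E-t(64))^2\rangle\le CL^{2\theta}$. Conversely, $t(64)-t(128)\ge cL^\theta$, which bounds the variance from below. Integrating (14) gives (15).

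Strictness of $\theta<D/2$ follows from the standard superconcentration argument [19]. Let $\varphi^\tau$ be the minimizer in the disorder $e^{-\tau}V+(1-e^{-2\tau})^{1/2}V'$, where $V'$ is an independent copy of $V$. The variance identity of Ref. [19], extended from finite sets by the approximation used in Lemma 2, reads

$$\operatorname{Var}\mathcal E=\int_0^\infty e^{-\tau}\sum_x\langle\kappa(\varphi_x-\varphi_x^\tau)\rangle\,d\tau.$$

The variable $\varphi_x$ is log-concave with variance at least $cL^{2\zeta}$. Hence $\pi_i=P(\varphi_x\in[i,i+2])\le CL^{-\zeta}$ for every integer $i$. By Gaussian hypercontractivity,

$$\langle\kappa(\varphi_x-\varphi_x^\tau)\rangle\le\kappa(0)\sum_i\pi_i^{1+\tanh(\tau/2)}\le CL^{-\zeta\tanh(\tau/2)}.$$

Thus $cL^{2\theta}\le\operatorname{Var}\mathcal E\le CL^D/\ln L$, which forces $\theta<D/2$. ∎

In particular, the exponent $\theta$ defined in (R) is the energy fluctuation exponent.

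## 4 Extreme statistics of the valleys

This section does not use (R). Let $L\to\infty$ with $L_z\ge L$. An event or an error term is called *negligible* if it is $O(L_z^{-p})$ for every $p$.

Put $N=\lfloor L_z^{1/10}\rfloor$, $M=L_z/N$ and $\rho=L_z^{4/5}$, so that $\rho\ll M\ll L_z$. Divide the box into $N$ slabs with height ranges $[(i-1)M+1,iM-1]$. Their minimum energies $E^{(i)}$ are independent, with a common distribution function $p$.

With $F_*$ taken at period $M$, define $b$ and $\delta$ by

$$F_*(b)=1/N,\qquad\delta=F_*(b)/F_*'(b).$$

**Theorem 2.** *The points $\big(i/N,(E^{(i)}-b)/\delta\big)$ converge to a Poisson process on $[0,1]\times\mathbb R$ with intensity $e^y\,du\,dy$. For each fixed $y$, the following hold with probability tending to one:*

1. *Every configuration in the box with $H\le b+y\delta$ lies in a slab.*
2. *No such configuration avoids the minimizer of its own slab on $\Lambda$.*

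*Furthermore,*

$$P(E_0>b+y\delta)\to e^{-e^y},\qquad P(\Delta E_1>y\delta)\to e^{-y}\ \ (y\ge0),\qquad\frac{\langle\Delta E_1\rangle}\delta\to1.\tag{16}$$

*Proof.* **Low configurations are narrow.** Call $z$ *narrow* if $\operatorname{osc}_\Lambda z\le\rho$. Let $I$ be a compact interval or a point, and put $Y_I=\min_{\bar z\in I}H$ and $\Omega=L^{D/2}\ln L_z$. By Gaussian concentration, $|Y_I-\langle Y_I\rangle|\le\Omega$ outside a negligible event.

For sites $x\ne x'$, let $v=1_x-1_{x'}$. The effective resistance $r=(v,A^{-1}v)$ is $O(L)$, $O(\ln L)$ and $O(1)$ for $D=1,2,3$, respectively. Hence $r\Omega\le CL^{3/2}\ln L_z=o(\rho^2)$.

Take $g=(\rho/r)A^{-1}v$ in (3). If $\bar z\in I$ and $z_x-z_{x'}\ge\rho$, then

$$H(z)\ge Y_I^g+\rho^2/(2r)>Y_I^g+2\Omega,$$

where $Y_I^g$ is the corresponding minimum of $H^g$. Now take a union bound over pairs of sites. Outside a negligible event, every $z$ with $\bar z\in I$ and $H(z)\le\langle Y_I\rangle+\Omega$ is narrow, and the minimizer is one of these. The same argument applies to periodic disorder.

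Put $t_*=\langle Y_{[0,1]}\rangle+\Omega$. Covering $[0,L_z]$ by unit intervals shows that, outside a negligible event, every configuration in the box with energy at most $t_*$ is narrow. Taking for $I$ a unit interval in the middle of a slab shows that $1-p(t_*)$ is negligible. In particular, $z^0$ is narrow outside a negligible event.

**Comparison with the periodic system.** Let $q$ be the distribution function of the minimum in a thin slab of height $2\rho+2$. A slab contains at least $cM/\rho$ independent thin slabs, so $1-p\le(1-q)^{cM/\rho}$. Thus

$$q\le C(\rho/M)\,p\qquad\text{whenever }p\le1/2.\tag{17}$$

On height intervals of length at most $M-1$, the periodic and the original disorder have the same law. Up to a shift by a multiple of $M$, a narrow configuration has all its heights in $[1,M-1]$ or all in $[-\rho-1,\rho+1]$. Hence, uniformly in $t$,

$$p(t)\le F_*(t)\le p(t)+q(t)+\text{negligible}.\tag{18}$$

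**The tail is locally exponential.** Put $\xi=-\Phi^{-1}(1/N)$, which tends to infinity, and $r_\xi=\Phi(-\xi)/\Phi'(-\xi)\sim1/\xi$. The two tangent inequalities from Lemma 1(a) give

$$\frac{\Phi(-\xi+yr_\xi)}{\Phi(-\xi)}\le NF_*(b+y\delta)\le e^y.\tag{19}$$

The left side tends to $e^y$. By (17) and (18),

$$Np(b+y\delta)\to e^y,\qquad Nq(b+y\delta)\to0.$$

The first limit and independence give the Poisson convergence. It also shows that $b+y\delta<t_*$ eventually.

A narrow configuration that lies in no slab lies in one of the $N+1$ thin slabs centered at the heights $iM$. The second limit therefore gives assertion 1. By Lemma 2 with $B=\Lambda$, assertion 2 fails with probability at most $Np(b+y\delta)^2\to0$.

**The gap.** Configurations in different slabs avoid each other. By assertions 1 and 2, $E_0$ and $E_0+\Delta E_1$ are the two smallest $E^{(i)}$ with probability tending to one.

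The two lowest Poisson points have heights $\ln T_1$ and $\ln(T_1+T_2)$, where $T_1,T_2$ are independent standard exponential variables. Their difference is standard exponential. This proves the first two limits in (16).

For the mean we check uniform integrability. A narrow $z^0$ avoids every configuration in the lowest $\lfloor N/3\rfloor$ slabs, or every configuration in the highest $\lfloor N/3\rfloor$. So $E_0+\Delta E_1$ is at most the larger of the two corresponding minima. Their survival function $(1-p)^{\lfloor N/3\rfloor}$ is log-concave by Prékopa–Borell, and it tends to $\exp(-e^y/3)$ after rescaling. Their right tails are thus uniformly exponential on the scale $\delta$.

For the left tail, (17)–(19) show that for $y\ge0$,

$$P(E_0\le b-y\delta,\ z^0\text{ narrow})\le2e^{-y}.$$

It remains to treat the negligible event that $z^0$ is not narrow. The second moment of $\Delta E_1$ is at most polynomial in $L_z$, so by the Cauchy–Schwarz inequality it suffices to show $\delta\ge c/L_z$. The averages of the periodic potentials over one period add to the minimum an independent Gaussian variable of variance at least $c/M$. Hence $F_*'\le C\sqrt M$, and $\delta\ge c/(N\sqrt M)\ge c/L_z$. ∎

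## 5 Gap and susceptibility of manifolds

### 5.1 Scale of the gap

**Theorem 3.** *Assume (R). For large $L$ and $L\le L_z\le\exp(L^D/24)$,*

$$\langle\Delta E_1\rangle\asymp\delta\asymp L^\theta(\ln L_z)^{-\theta/D}.$$

*Proof.* We compare $F_*$ with $F$. Fixing the center of mass in the middle of a slab, narrowness gives $F\le p+\text{negligible}$.

Conversely, outside a negligible event, $|V_x'|\le L_z$ on $[0,M]$ for all $x$. Any configuration in the first slab can then be translated, at a cost of at most one, so that its center of mass lies on a grid of spacing $L^{-D}L_z^{-1}$. There are at most $L_z^5$ relevant grid points. With (17) and (18),

$$F(t)-\text{negligible}\le F_*(t)\le2L_z^5F(t+1)+\text{negligible}.\tag{20}$$

Put $\nu=\ln L_z$ and $U=L^\theta\nu^{1-\theta/D}$, which tends to infinity. Equation (20) gives

$$t(6\nu)-1<b<t(64),\qquad F_*(t(64))\ge c,\qquad F_*(t(12\nu))\ge\tfrac12e^{-12\nu}.$$

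Integrating (14) then yields $t(64)-b\le CU$ and $b-t(12\nu)\ge cU$.

The slope $1/\delta$ of the concave function $\ln F_*$ at $b$ lies between the slopes of the chords to $t(64)$ and to $t(12\nu)$. Hence

$$\frac{\ln N-C}{CU}\le\frac1\delta\le\frac{12\nu+1}{cU}.$$

Since $\ln N\asymp\nu$, we obtain $\delta\asymp U/\nu$. Theorem 2 completes the proof. ∎

### 5.2 Response to a field

The following calculation does not use (R). Write the field as

$$h=\frac{a\,\delta}{L^DL_z},$$

so that the field energy is $a\delta m$. Keep $a$ fixed as $L\to\infty$.

A ground state in the field has $H\le E_0+|a|\delta$. By Theorem 2 it lies in a slab with probability tending to one. The minimum over slab $i$ in the field is $E^{(i)}+a\delta\,[i/N+O(1/N)]$.

It follows that $m$ converges in law to the coordinate $u$ of the Poisson point that minimizes $y+au$. In the variable $y'=y+au$ the intensity is $e^{y'}e^{-au}$. The minimizing $u$ therefore has density proportional to $e^{-au}$ on $[0,1]$, and

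$$\langle m\rangle\to\frac1a-\frac1{e^a-1}=\frac12-\frac a{12}+O(a^3).\tag{21}$$

We define $\chi=-\partial\langle m\rangle/\partial h$ by the zero-field slope of this limiting curve. Then

$$\chi=\frac{L^DL_z}{12\,\delta},\qquad\frac{\chi\,\langle\Delta E_1\rangle}{L^DL_z}\to\frac1{12}.\tag{22}$$

The amplitude depends on neither $D$ nor $\kappa$. Theorem 3, Corollary 1 and Eq. (22) together prove Eq. (2). For $L_z=L$ they give

$$L^D\chi\asymp L^{2D+1-\theta}(\ln L)^{\theta/D},$$

in place of the law $L^{2D+1-\theta}(\ln L)^{1/2}$ of Ref. [1].

## 6 Distribution of the first jump field

Let $h_1$ be the infimum of the positive fields at which a ground state avoids $z^0$ on $\Lambda$. The mean height of the ground state is nonincreasing in $h$. By assertions 1 and 2 of Theorem 2, a jump has occurred by a given field, up to an event of vanishing probability, exactly when the ground state has left the slab of $z^0$.

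Let $(u,y_0)$ be the lowest Poisson point. Then $u$ is uniform, and $T=e^{y_0}$ is an independent standard exponential variable. The remaining points form a Poisson process above $y_0$.

No jump has occurred at the scaled field $a>0$ if the region $y_0<y<y_0+a(u-u')$, $0\le u'<u$, contains no point $(u',y)$. This region has intensity $T\,[(e^{au}-1)/a-u]$. Averaging the void probability over $T$ and $u$ gives

$$P\Big(h_1>\frac{a\,\delta}{L^DL_z}\Big)\to\int_0^1\frac{du}{1-u+(e^{au}-1)/a}.\tag{23}$$

This limit does not require (R). The limiting law has density $1/6$ at $a=0$, which confirms the nonzero density at vanishing field proposed in Ref. [1]. Under the assumptions of Theorem 3, the typical jump field is of order $L^{\theta-D}L_z^{-1}(\ln N_z)^{-\theta/D}$.

## 7 Discussion

### 7.1 Values of the exponents

Inserting the accepted value of $\zeta$ for $D=1$ and the numerical estimates of Ref. [20] for $D=2,3$ gives:

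| $D$ | $\zeta$ | $\theta$ | tail exponent $\eta$ | logarithmic exponent $\theta/D$ |
|---|---|---|---|---|
| 1 | $2/3$ | $1/3$ | $3/2$ | $1/3$ |
| 2 | $0.41$ | $0.82$ | $1.69$ | $0.41$ |
| 3 | $0.22$ | $1.44$ | $1.92$ | $0.48$ |

The first row agrees with the exact Airy$_1$ result [8]. Equation (15) establishes, for one displacement component and under (R), the tail exponent conjectured for many components in Ref. [6].

The Gaussian choice $\eta=2$ corresponds to $\theta=D/2$, the value for a flat interface. Corollary 1 excludes it for rough manifolds satisfying (R). There is no conflict with the data of Ref. [1], whose authors noted that their system sizes could not separate nearby values of $\eta$.

### 7.2 Scope of the results

Theorems 1 and 2 and Eqs. (21)–(23) are unconditional for the Hamiltonian (1). The power laws require (R), which concerns only a two-point function of the single-valley ground state. They hold up to constant factors, with no further logarithmic losses.

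The susceptibility is taken in the large-system limit before $a\to0$. We have not shown that this agrees with the opposite order of limits.

The proofs use Gaussian disorder and exact tilt symmetry. Their extension to lattice Ising walls or to positive temperature is not established here.

## 8 Conclusions

We have shown that the deepest valleys of a pinned manifold in $(1+1)$, $(2+1)$ and $(3+1)$ dimensions are asymptotically Poisson distributed. One energy scale then fixes the gap, the magnetization curve and the first jump field.

When the roughness exponent exists in the sense of (R), that scale is $\ell^\theta$, with $\ell=L/(\ln N_z)^{1/D}$. The logarithmic corrections to the gap and to the susceptibility therefore carry the exponent $\theta/D$, which is strictly below the value $1/2$ given by the Gaussian ansatz.
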